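\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\Nm}{\mathbf N}
\newcommand{\Av}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\begin{document}

\title[Extreme central $L$-values]{Extreme central $L$-values of quadratic twists by one or two primes}
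\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with complex multiplication defined over its ground field. We show that its quadratic twists by products of two primes, of norm about $X$, have central values as large as $\exp(c\sqrt{\log X\log\log\log X/\log\log X})$. Over imaginary quadratic fields this gives correspondingly large Tate--Shafarevich groups, without assuming the Birch--Swinnerton-Dyer conjecture. Over $\mathbb Q$ we obtain values on the same scale, and an asymptotic first moment, for twists by a single prime of almost all newforms of large squarefree level. The proofs use the recently announced zero-free half-plane for Hecke characters of finite order.
\end{abstract}

\maketitle

\section{Introduction}

How large can a central value be in a family of quadratic twists, and how few primes can divide a twist that gives such a value? For modular forms, omega results go back to Hoffstein--Lockhart \cite{HL99}, who developed an idea of Heath-Brown. Write $\log_j$ for the $j$-fold iterated logarithm. For an elliptic curve over $\mathbb Q$, Hua--Huang \cite{HH} combined Soundararajan's resonance method \cite{So} with a sieve. They found values of size $\exp(c\sqrt{\log X/\log_2X})$ among discriminants of size $X$ with at most $20$ prime factors. Hua \cite{Hua} has since replaced $20$ by $5$.

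For the Riemann zeta function, Bondarenko--Seip \cite{BS}, building on Aistleitner \cite{Ai}, reached the larger size $\exp(cV(X))$, where
\[
 V(X)=\sqrt{\frac{\log X\,\log_3X}{\log_2X}}.
\]
Under the generalized Riemann hypothesis (GRH), Darbar--Maiti \cite{DM} did the same for quadratic Dirichlet $L$-functions; see Dong--Liu \cite{DLiu} for other global fields. Also under GRH, Dong--Li \cite{DLi} found \emph{small} values on this scale among prime twists of an elliptic curve. We know of no earlier lower bound on this scale for central values of elliptic curves over a number field. We prove one here for curves with complex multiplication, using only two primes.

Let $F$ be a number field containing an imaginary quadratic field $K$, and let $E/F$ be an elliptic curve with $\operatorname{End}_F(E)\otimes\mathbb Q=K$. We write $\Nm$ for the absolute norm and $E_d$ for the quadratic twist of $E$ by $d\in F^\times$. All $L$-functions are normalized to have central point $1/2$.

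\begin{theorem}\label{thm:CM}
Fix $c<1/2$. For every sufficiently large $X$ there are prime elements $\pi_1,\pi_2$ of $\mathcal O_F$ such that $d=\pi_1\pi_2$ satisfies $X\le \Nm d\le 2X$ and
\[
 L\left(\tfrac12,E_d\right)\ge \exp\big(cV(X)\big).
\]
\end{theorem}

As in \cite{HH}, the point of using few primes is to keep the Tamagawa numbers bounded. Put
\[
 S(E_d)=L\left(\tfrac12,E_d\right)\frac{|E_d(F)_{\rm tors}|^2}{\Omega(E_d)\Tam(E_d)},
\]
where $\Omega$ is the global period and $\Tam$ is the product of the Tamagawa numbers. When the central value is nonzero, the Birch--Swinnerton-Dyer conjecture says that $S(E_d)=|\Sh(E_d/F)|$.

\begin{theorem}\label{thm:Sha}
Fix $c<1/2$. For every sufficiently large $X$ there is $d=\pi_1\pi_2$ as in Theorem \ref{thm:CM} with $S(E_d)\ge\sqrt X\exp(cV(X))$. If $F=K$ and $\operatorname{End}_K(E)=\mathcal O_K$, then for this $d$ the groups $E_d(K)$ and $\Sh(E_d/K)$ are finite, and
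\[
 |\Sh(E_d/K)|\ge \sqrt X\exp\big(cV(X)\big).
\]
\end{theorem}

This applies, for example, to $y^2=x^3-x$ over $\mathbb Q(i)$ and to $y^2=x^3-1$ over $\mathbb Q(\sqrt{-3})$.

\begin{proof}[Proof of Theorem \ref{thm:Sha} from Theorem \ref{thm:CM}]
The $d$ constructed in \S\ref{sec:CM} is a unit square at each prime dividing $6$ and at each prime of bad reduction. Hence $\Tam(E_d)\le16\Tam(E)$. Write $E$ as $y^2=x^3+ax+b$ and $E_d$ as $y^2=x^3+d^2ax+d^3b$. The differential $\mathrm dx/y$ has the same valuation on both curves, relative to a N\'eron differential. Away from $d$ this holds because the twist is by a unit and is unramified. At $\pi_i$ it holds because twisting a minimal model gives a discriminant of valuation $6$. At each complex place the period is divided by $|d|$. So $\Omega(E_d)=\Omega(E)(\Nm d)^{-1/2}$ and $S(E_d)\gg_E\sqrt X\,L(\frac12,E_d)$. Apply Theorem \ref{thm:CM} with a slightly larger $c$.

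Burungale--Flach \cite{BF}, completing work of Coates--Wiles and Rubin, proved finiteness of both groups and the full Birch--Swinnerton-Dyer formula for every curve over $K$ with multiplication by $\mathcal O_K$ and nonzero central value. This gives the second assertion.
\end{proof}

Over $\mathbb Q$ we can twist by a single prime, if we discard a few forms. Fix an even $k\ge2$. For squarefree $N$, let $\mathcal H(N)$ be the set of normalized newforms of weight $k$ on $\Gamma_0(N)$. Let $\chi_p=(\frac{\cdot}{p})$, and let $\Av_p$ denote the average over the primes $X<p\le2X$. Write $\zeta^{(N)}$ for the zeta function with the Euler factors at $N$ removed.

\begin{theorem}\label{thm:prime}
Fix $A\ge4$. Let $N\to\infty$ through squarefree integers, and let $N^4\le X\le N^A$.
\begin{enumerate}
\item Fix $0<\eta<1/4$. All but $O(N^{1/2+2\eta+\eps})$ forms $f\in\mathcal H(N)$ satisfy
\[
 \Av_p\,L\left(\tfrac12,f\otimes\chi_p\right)=\frac{L(1,\sym^2f)}{\zeta^{(N)}(2)}+O(N^{-\eta}).
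\]
\item Fix $c<1$. All but $o(|\mathcal H(N)|)$ forms $f\in\mathcal H(N)$ satisfy
\[
 \max_{X<p\le2X}L\left(\tfrac12,f\otimes\chi_p\right)\ge\exp\big(cV(N)\big).
\]
\end{enumerate}
\end{theorem}

Here $|\mathcal H(N)|\asymp\varphi(N)$ and $V(N)\asymp_AV(X)$. For earlier work on nonvanishing of prime twists, see Ono--Skinner \cite{OS} and Gao--Zhao \cite{GZ}.

\begin{remark}
We do not assume GRH. We do use Lemma \ref{lem:QRH}, which comes from two preprints of 2026. Every other input is published. A half-plane $\Re s>1-\delta$ with $0<\delta\le1/8$ would give Theorems \ref{thm:CM} and \ref{thm:Sha} for $c<\sqrt{2\delta}$, by the same proof. No such half-plane is needed for the Hecke character of $E$, which has infinite order.
\end{remark}

\begin{remark}
These results fall short of treating a fixed elliptic curve over $\mathbb Q$, the case considered in \cite{HH,Hua}. There the approximate functional equation is as long as the family is large, and the quadratic large sieve saves nothing. In Theorem \ref{thm:CM} the saving comes from the factorization of the $L$-function. In Theorem \ref{thm:prime} it comes from a second large sieve, over $f$, and we cannot rule out that the rational newforms are exceptional.
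\end{remark}

Section \ref{sec:prelim} collects the results that we quote. In \S\ref{sec:CM} we construct the resonator and prove Theorem \ref{thm:CM}. In \S\ref{sec:prime} we prove Theorem \ref{thm:prime}.

\section{Notation and preliminary results}\label{sec:prelim}

The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\eps$ and on all fixed data. Prime ideals are denoted by $\fq$, and $\langle\fn\rangle$ is the product of the primes dividing $\fn$ to an odd power. A star restricts a sum to squarefree ideals or integers.

\begin{lemma}[\cite{OAI} for $\mathbb Q$ and $\mathbb Q(\sqrt{-3})$; \cite{Liu} in general]\label{lem:QRH}
Over any number field, the $L$-function of a Hecke character of finite order has no zero with $\Re s>7/8$.
\end{lemma}

By the explicit formula \cite[Chapter 5]{IK}, it follows that every nonprincipal ray class character $\xi$ modulo $\fn$ satisfies
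\begin{equation}\label{eq:primes}
 \sum_{\Nm\fq\le y}\xi(\fq)\ll y^{7/8}\log^2(y\,\Nm\fn)\qquad(y\ge2).
\end{equation}

\begin{lemma}[Heath-Brown \cite{HB}; Goldmakher--Louvel \cite{GL}]\label{lem:LS}
For complex numbers $a_p$ indexed by odd primes,
\[
 \sideset{}{^*}\sum_{n\le H}\Big|\sum_{p\le Y}a_p\chi_p(n)\Big|^2\ll(HY)^\eps(H+Y)\sum_p|a_p|^2.
\]
For a totally complex field $F$ there is an ideal $\mathfrak c$, divisible by $2$, such that
\[
 \sideset{}{^*}\sum_{\substack{\Nm\fv\le H\\(\fv,\mathfrak c)=1}}\Big|\sum_{\Nm\pi\le Y}a_\pi\Big(\frac{\pi}{\fv}\Big)\Big|^2\ll(HY)^\eps(H+Y)\sum_\pi|a_\pi|^2.
\]
Here $\pi$ runs over pairwise nonassociate prime elements congruent to $1$ modulo $\mathfrak c$.
\end{lemma}

Let $\lambda_f(n)$ be the Hecke eigenvalues of $f\in\mathcal H(N)$, normalized so that $|\lambda_f(n)|\le\tau(n)$.

\begin{lemma}[{\cite[Theorem 2]{DI}; \cite[Proposition 2.13]{ILS}}]\label{lem:forms}
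For complex numbers $a_n$,
\begin{equation}\label{eq:spectral}
 \sum_{f\in\mathcal H(N)}\Big|\sum_{n\le H}a_n\lambda_f(n)\Big|^2\ll(NH)^\eps(N+H)\sum_n|a_n|^2.
\end{equation}
For $(n,N)=1$,
\begin{equation}\label{eq:trace}
 \sum_{f\in\mathcal H(N)}\lambda_f(n^2)=\frac{(k-1)\varphi(N)}{12n}+O(nN^{3/4}).
\end{equation}
\end{lemma}

\begin{lemma}[{\cite[\S3]{ILS}; \cite{HL94} and its appendix}]\label{lem:sym}
For $f\in\mathcal H(N)$, the function
\[
 L(s,\sym^2f)=\zeta^{(N)}(2s)\sum_{t\ge1}\lambda_f(t^2)t^{-s}
\]
is entire. It satisfies the convexity bound $L(s,\sym^2f)\ll N^{1/2+\eps}(1+|s|)$ for $\Re s\ge1/2$, and $L(1,\sym^2f)\gg1/\log N$.
\end{lemma}

We also use Hecke's theorem. If $\xi$ is a unitary Hecke character that is nontrivial on the unit circle at some complex place, then $L(s,\xi)$ is entire, $L(1,\xi)\ne0$, and
\begin{equation}\label{eq:Hecke}
 \sum_{\Nm\fq\le y}\xi(\fq)=o(y/\log y).
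\end{equation}

\section{Proof of Theorem \ref{thm:CM}}\label{sec:CM}

We start with the resonator, which we construct over an arbitrary number field so that it can be used again in \S\ref{sec:prime}. Its coefficients are those of Bondarenko--Seip \cite{BS}, weighted by the coefficients of the $L$-function as in \cite{HH,DLi}. Our main terms are complex, so we evaluate them asymptotically and do not rely on positivity.

Fix $0<\rho<1$ and $\sigma>0$, and let $M\to\infty$. Put
\[
 y=\log M\log_2M,\qquad j(\fq)=\log\frac{\Nm\fq}{y},\qquad
 \mathcal P=\Big\{\fq:\ 1\le j(\fq)\le\frac{\log_2M}{\log_3M}\Big\}.
\]
Extend $j$ additively, and let $\mathcal B$ be the set of squarefree products $\fb$ of primes in $\mathcal P$ with $j(\fb)\le\log M$. On $\mathcal P$ we have $\log\Nm\fq\sim\log_2M$. The prime ideal theorem therefore gives, for fixed $\delta>0$,
\begin{equation}\label{eq:PIT}
 \sum_{\fq\in\mathcal P}\frac1{j(\fq)\Nm\fq}\sim\frac{\log_3M}{\log_2M},\qquad
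 \sum_{\fq\in\mathcal P}\frac{e^{-\delta j(\fq)}}{j(\fq)\Nm\fq}\ll_\delta\frac1{\log_2M}.
\end{equation}
Suppose that $x:\mathcal P\to[-2,2]$ satisfies
\begin{equation}\label{eq:x}
 \sum_{\fq\in\mathcal P}\frac{x(\fq)^2}{j(\fq)\Nm\fq}=(\sigma^2+o(1))\frac{\log_3M}{\log_2M}.
\end{equation}
Define multiplicative functions $r$ and $r_0$ on squarefree products of primes in $\mathcal P$ by
\[
 r(\fq)=\frac{\mathcal L\,x(\fq)}{j(\fq)\sqrt{\Nm\fq}},\qquad
 r_0(\fq)=\frac{2\mathcal L}{j(\fq)\sqrt{\Nm\fq}},\qquad
 \mathcal L^2=\frac{\rho\log M\log_2M}{\sigma^2\log_3M}.
\]
Then $|r(\fq)|\le r_0(\fq)\ll(\log_3M)^{-1/2}$. Let $G$ be a multiplicative function on squarefree ideals such that, uniformly on $\mathcal P$,
\[
 |G(\fq)|\le\frac2{\sqrt{\Nm\fq}},\qquad \Re G(\fq)=(1+o(1))\frac{x(\fq)}{\sqrt{\Nm\fq}}.
\]
Put
\[
 B=\prod_{\fq\in\mathcal P}\big(1+r(\fq)^2\big),\qquad P=\prod_{\fq\in\mathcal P}\big(1+r(\fq)^2+2r(\fq)G(\fq)\big).
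\]
For squarefree $\fk$ and $M\le Z\le\infty$, put
\[
 C(\fk)=\sum_{\substack{\fb,\fb'\in\mathcal B\\ \Nm\langle\fb\fb'\fk\rangle\le Z}}r(\fb)r(\fb')\,G(\langle\fb\fb'\fk\rangle).
\]

\begin{lemma}\label{lem:res}
The following statements hold, uniformly in $x$ and $G$ when the hypotheses hold uniformly.
\begin{enumerate}
\item We have $\sum_{\fb\in\mathcal B}r_0(\fb)\le M^{1/2+o(1)}$, and $\log\Nm\fb\ll\log M\log_2M$ on $\mathcal B$.
\item We have $|P|=B\exp\big((2\sigma\sqrt\rho+o(1))V(M)\big)$.
\item Suppose that $|G(\fq)|\le(\Nm\fq)^{-1/2}$ for all $\fq\mid\fk$. Then, uniformly in $\fk$ and $Z$,
\[
 C(\fk)=P\prod_{\fq\mid\fk}h(\fq)+o(B),
\]
where $h(\fq)=G(\fq)$ for $\fq\notin\mathcal P$, and $h(\fq)=o(1)$ uniformly for $\fq\in\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\delta>0$. Since $e^{-j(\fq)/2}=\sqrt{y/\Nm\fq}$, Rankin's trick and \eqref{eq:PIT} give
\[
 \sum_{\fb\in\mathcal B}r_0(\fb)\le M^{\frac12+\delta}\exp\Big(\sum_{\fq\in\mathcal P}r_0(\fq)e^{-(\frac12+\delta)j(\fq)}\Big)
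 \le M^{\frac12+\delta}\exp\Big(O_\delta\Big(\frac{\mathcal L\sqrt y}{\log_2M}\Big)\Big).
\]
The last exponent is $O_\delta(\log M/\sqrt{\log_3M})$, and $\delta$ is arbitrary. The second claim holds because $\fb$ has at most $\log M$ prime factors.

(2) From \eqref{eq:PIT} and \eqref{eq:x} we obtain
\begin{equation}\label{eq:rsums}
 \sum_{\fq\in\mathcal P}r(\fq)^2j(\fq)=(\rho+o(1))\log M,\qquad \sum_{\fq\in\mathcal P}\frac{|r(\fq)|}{\sqrt{\Nm\fq}}\ll V(M).
\end{equation}
In particular $\sum r(\fq)^2/\Nm\fq\ll(\log M)/y=o(1)$. Hence
\[
 \log\frac{|P|}B=\sum_{\fq\in\mathcal P}\frac{2r(\fq)\Re G(\fq)}{1+r(\fq)^2}+o(1)
 =(2\sigma^2+o(1))\mathcal L\,\frac{\log_3M}{\log_2M},
\]
which is the claim.

(3) Drop the conditions $j(\fb)\le\log M$, $j(\fb')\le\log M$ and $\Nm\langle\fb\fb'\fk\rangle\le Z$. The sum then factors as $P\prod_{\fq\mid\fk}h(\fq)$, where for $\fq\in\mathcal P$
\[
 h(\fq)=\frac{(1+r(\fq)^2)G(\fq)+2r(\fq)}{1+r(\fq)^2+2r(\fq)G(\fq)}=o(1).
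\]
Put $\beta=1/\log_2M$. By symmetry, and since $Z\ge M$, the terms we have added contribute at most
\[
 2M^{-\beta}\sum_{\fb,\fb'}|r(\fb)r(\fb')|\,e^{\beta j(\fb)}\,|G(\langle\fb\fb'\fk\rangle)|\,\big(\Nm\langle\fb\fb'\fk\rangle\big)^\beta.
\]
This sum is again an Euler product. On $\mathcal P$ we have $\beta j(\fq)=o(1)$ and $(\Nm\fq)^\beta\ll1$. So each factor with $\fq\mid\fk$ is at most $1$ for large $M$. Each factor with $\fq\in\mathcal P$ and $\fq\nmid\fk$ is at most
\[
 \big(1+r(\fq)^2\big)\exp\Big((1+o(1))\beta r(\fq)^2j(\fq)+O\Big(\frac{|r(\fq)|}{\sqrt{\Nm\fq}}\Big)\Big).
\]
Since $V(M)=o(\beta\log M)$, \eqref{eq:rsums} bounds the total by $2B\exp(-(1-\rho+o(1))\beta\log M)=o(B)$.
\end{proof}

We now return to $E/F$. By Deuring's theorem \cite[II.10]{Si}, $L(s,E)=L(s,\psi)L(s,\overline\psi)$ for a unitary Hecke character $\psi$ of $F$. Its component at each of the $g=[F:\mathbb Q]/2$ complex places is $(z/|z|)^{\pm1}$. Let $\ff$ be its conductor. Fix an ideal $\fm$, divisible by $24\mathfrak c\ff$, such that every unit congruent to $1$ modulo $\fm$ is a square. To arrange this, include in $\fm$, for each nontrivial class of units modulo squares, a prime at which that class is a nonresidue.

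For each prime ideal that has a generator $\pi\equiv1\pmod\fm$, choose one such generator. Put $Y=\sqrt X$. Let $\mathcal Q_1$ and $\mathcal Q_2$ be the sets of chosen $\pi$ with norm in $(Y,1.2Y]$ and $(1.2Y,1.4Y]$ respectively. Each has $\asymp Y/\log Y$ elements. Write $\Av_i$ for the average over $\mathcal Q_i$, and $\Av$ for the average over $d=\pi_1\pi_2$ with $\pi_i\in\mathcal Q_i$. Every such $d$ has $X\le\Nm d\le2X$.

Let $\chi_\pi$ be the character of $F(\sqrt\pi)/F$. It has conductor $(\pi)$. It equals $1$ at the primes dividing $\fm$, where $\pi$ is a local square, and it equals $(\frac{\pi}{\cdot})$ at the other primes. Put $\chi_d=\chi_{\pi_1}\chi_{\pi_2}$. Then
\begin{equation}\label{eq:Deuring}
 L\left(\tfrac12,E_d\right)=\left|L\left(\tfrac12,\psi\chi_d\right)\right|^2.
\end{equation}
Let $\mathcal K$ be the set of squarefree ideals $\fk$ coprime to $\fm$, with all prime factors of norm less than $Y$, and with $\log\Nm\fk\le(\log X)^2$.

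\begin{lemma}\label{lem:orth}
For distinct $\fk,\fk'\in\mathcal K$ and $i=1,2$,
\begin{equation}\label{eq:orth}
 \Av_i\,\chi_\pi(\fk\fk')\ll X^{-1/16+\eps}.
\end{equation}
Moreover, put $s_i(\fk)=\Av_i\,\psi((\pi))\chi_\pi(\fk)$. Then every $\gamma:\mathcal K\to[0,\infty)$ satisfies
\begin{equation}\label{eq:Halasz}
 \sum_{\fk}\gamma(\fk)|s_i(\fk)|^2\le\max_\fk\gamma(\fk)+O\Big(X^{-1/16+\eps}\sum_\fk\gamma(\fk)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\fv=\langle\fk\fk'\rangle\ne(1)$. Consider the map $(\alpha)\mapsto(\frac{\alpha}{\fv})$ for $\alpha\equiv1\pmod\fm$ coprime to $\fv$. By the choice of $\fm$, it is a well defined character of the kernel of the map of ray class groups $\mathrm{Cl}_{\fm\fv}\to\mathrm{Cl}_\fm$. It is nontrivial by the Chinese remainder theorem. Extended by zero to $\mathrm{Cl}_{\fm\fv}$, it is the average of the characters that extend it, and none of these is principal. Now \eqref{eq:primes} gives \eqref{eq:orth}.

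For \eqref{eq:Halasz} we use the duality argument of Hal\'asz and Montgomery. Let $S$ be the left side. Then
\[
 S=\Av_i\,\psi((\pi))\sum_\fk\gamma(\fk)\overline{s_i(\fk)}\chi_\pi(\fk).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:orth},
\[
 S^2\le\sum_\fk\gamma(\fk)^2|s_i(\fk)|^2+O\Big(X^{-1/16+\eps}\Big(\sum_\fk\gamma(\fk)|s_i(\fk)|\Big)^2\Big).
\]
The first sum is at most $S\max\gamma$, and the square is at most $S\sum\gamma$.
\end{proof}

The conductors of $\psi$ and $\chi_d$ are coprime, and a quadratic character has root number $1$. So $\psi\chi_d$ has root number $W\psi((d))\chi_d(\ff)=W\psi((d))$, where $W$ is the root number of $\psi$. From now on in this section, take
\[
 G(\fv)=\frac{\psi(\fv)}{\sqrt{\Nm\fv}},\qquad Z=X^{1/16},\qquad
 A_0(d)=\sideset{}{^*}\sum_{\substack{\Nm\fv\le Z\\(\fv,\fm)=1}}G(\fv)\chi_d(\fv).
\]
The next lemma allows arbitrary weights on the two primes. This is what lets us use a resonator whose terms have very large conductor. The quadratic large sieve is applied to bilinear sums in a similar way in \cite{BP}.

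\begin{lemma}\label{lem:bilinear}
There is a constant $D\ne0$ such that, for all functions $\alpha_i$ on $\mathcal Q_i$ with $|\alpha_i|\le1$,
\[
 \Av\,\alpha_1(\pi_1)\alpha_2(\pi_2)\Big(L\left(\tfrac12,\psi\chi_d\right)-DA_0(d)-W\psi((d))\,\overline{DA_0(d)}\Big)\ll X^{-1/32+\eps}.
\]
\end{lemma}

\begin{proof}
The approximate functional equation \cite[Theorem 5.3]{IK} gives $L(\frac12,\psi\chi_d)=A_1(d)+W\psi((d))\overline{A_1(d)}$, where
\[
 A_1(d)=\sum_\fn\frac{\psi(\fn)\chi_d(\fn)}{\sqrt{\Nm\fn}}\,U\Big(\frac{\Nm\fn}{\sqrt{\Nm d}}\Big),\qquad
 U(t)=\frac1{2\pi i}\int_{(1)}\Gamma(1+s)^g\Big(\frac{C_0}t\Big)^s\frac{\mathrm ds}s,
\]
and $C_0>0$ depends only on $E/F$. The factor $\psi((d))$ can be absorbed into the $\alpha_i$. So it suffices to prove the bound with $A_1(d)-DA_0(d)$ in the bracket.

Write $\fn=\mathfrak a\fv\mathfrak t^2$, where $\mathfrak a\mid\fm^\infty$, $(\fv\mathfrak t,\fm)=1$ and $\fv$ is squarefree. Then $\chi_d(\fn)=\chi_d(\fv)$ unless $(\mathfrak t,d)\ne1$. In that case $\Nm\fn\ge X$, and the rapid decay of $U$ makes the term negligible. Summing over $\mathfrak a$ and $\mathfrak t$, we get
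\[
 A_1(d)=\sideset{}{^*}\sum_{(\fv,\fm)=1}G(\fv)\chi_d(\fv)\,U_1\Big(\frac{\Nm\fv}{\sqrt{\Nm d}}\Big)+O(X^{-1}).
\]
Here $U_1$ is defined like $U$, with the integrand multiplied by
\[
 D(s)=L^{(\fm)}(1+2s,\psi^2)\prod_{\fq\mid\fm}\big(1-\psi(\fq)(\Nm\fq)^{-1/2-s}\big)^{-1},
\]
and the superscript removes the Euler factors at $\fm$. This function is holomorphic for $\Re s>-1/2$ and has polynomial growth on vertical lines. By Hecke's theorem, $D:=D(0)\ne0$. Moving the contour gives $U_1(t)=D+O(t^{1/4})$. The terms with $\Nm\fv\le Z$ therefore give $DA_0(d)+O(Z^{3/4}Y^{-1/4})$, and $Z^{3/4}Y^{-1/4}=X^{-5/64}$.

Split the other terms into ranges $H<\Nm\fv\le2H$ with $H\ge Z$. Insert the integral for $U_1$, on the line $\Re s=\eps$ if $H\le Y$ and on $\Re s=2$ if $H>Y$. The average over $d$ then factors as $Y^st_1(\fv)t_2(\fv)$, where
\[
 t_i(\fv)=\Av_i\,\alpha_i(\pi)(\Nm\pi/Y)^{s/2}\chi_\pi(\fv).
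\]
Lemma \ref{lem:LS} gives $\sum^*_{\Nm\fv\le2H}|t_i(\fv)|^2\ll(HY)^\eps(1+H/Y)$. By the Cauchy--Schwarz inequality, the range contributes
\[
 \ll(HY)^\eps H^{-1/2}(1+H/Y)\min\{1,(Y/H)^2\}.
\]
The sum over $H$ is $O(X^\eps Z^{-1/2})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Fix $0<\theta<1/32$ and put $M=X^\theta$. Take $x(\fq)=\Re\psi(\fq)$. Then $x(\fq)^2=\frac12+\frac12\Re\psi^2(\fq)$ on $\mathcal P$, so \eqref{eq:Hecke} and \eqref{eq:PIT} give \eqref{eq:x} with $\sigma^2=1/2$. Put
\[
 R(d)=\sum_{\fb\in\mathcal B}r(\fb)\chi_d(\fb).
\]
By \eqref{eq:orth} and Lemma \ref{lem:res}(1),
\begin{equation}\label{eq:denominator}
 \Av\,R(d)^2\le B+O(X^{\theta-1/8+\eps})\le2B.
\end{equation}
We also have $R(d)^2A_0(d)=\sum_{\fk\in\mathcal K}C(\fk)\chi_d(\fk)$, and
\begin{equation}\label{eq:l1}
 \sum_{\fk\in\mathcal K}|C(\fk)|\ll M^{1+\eps}Z^{1/2}\ll X^{\theta+1/32+\eps}.
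\end{equation}
Expand $R(d)^2$ and apply Lemma \ref{lem:bilinear} with $\alpha_i(\pi)=\chi_\pi(\fb\fb')$. The errors add up to $O(X^{\theta-1/32+\eps})=o(1)$. By \eqref{eq:orth} and \eqref{eq:l1}, we have $\Av\,R(d)^2A_0(d)=C(1)+o(1)$. Therefore
\begin{equation}\label{eq:numerator}
 \Av\,R(d)^2L\left(\tfrac12,\psi\chi_d\right)=D\,C(1)+W\overline D\sum_{\fk\in\mathcal K}\overline{C(\fk)}\,s_1(\fk)s_2(\fk)+o(1).
\end{equation}
Lemma \ref{lem:res} gives $|P|\ge B\ge1$ and $C(1)=(1+o(1))P$.

We claim that the sum over $\fk$ in \eqref{eq:numerator} is $o(|P|)$. Fix $T\ge1$. For each of the finitely many $\fk$ with $\Nm\fk\le T$, Lemma \ref{lem:res}(3) gives $C(\fk)\ll|P|$. Also $s_i(\fk)\to0$, by \eqref{eq:Hecke} applied to the twists of $\psi$ by characters of $\mathrm{Cl}_{\fm\fk}$. So these terms contribute $o(|P|)$.

Now let $\Nm\fk>T$. The product $\prod_{\fq\mid\fk}|h(\fq)|$ is at most $T^{-1/2}$ if no prime of $\mathcal P$ divides $\fk$, and it is $o(1)$ otherwise. Thus $|C(\fk)|\le(T^{-1/2}+o(1))|P|$ uniformly. Apply \eqref{eq:Halasz} with $\gamma(\fk)=|C(\fk)|$ for these $\fk$ and $\gamma(\fk)=0$ for the others. With the Cauchy--Schwarz inequality and \eqref{eq:l1}, this gives
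\[
 \sum_{\Nm\fk>T}|C(\fk)s_1(\fk)s_2(\fk)|\le(T^{-1/2}+o(1))|P|+O(X^{\theta-1/32+\eps}).
\]
Since $T$ is arbitrary, the claim follows.

Hence \eqref{eq:numerator} equals $(1+o(1))DP$. By \eqref{eq:denominator}, Lemma \ref{lem:res}(2) and $V(M)\sim\sqrt\theta\,V(X)$,
\[
 \max_d\left|L\left(\tfrac12,\psi\chi_d\right)\right|\gg\frac{|P|}B=\exp\big((\sqrt{2\rho\theta}+o(1))V(X)\big).
\]
By \eqref{eq:Deuring}, the exponent for $L(\frac12,E_d)$ is twice this. Finally $2\sqrt{2\rho\theta}\to1/2$ as $\rho\to1$ and $\theta\to1/32$.
\end{proof}

\section{Proof of Theorem \ref{thm:prime}}\label{sec:prime}

In this section the ground field is $\mathbb Q$, and $q$ denotes a prime. For $f\in\mathcal H(N)$ and squarefree $u$ coprime to $N$, put
\[
 D_f=\frac{L(1,\sym^2f)}{\zeta^{(N)}(2)},\qquad G_f(u)=\prod_{q\mid u}\frac{\lambda_f(q)}{\sqrt q\,(1+1/q)},
\]
and
\[
 \Delta_f(u)=\Av_p\,\chi_p(u)L\left(\tfrac12,f\otimes\chi_p\right)-D_fG_f(u).
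\]
We write $\|\cdot\|$ for the $\ell^2$ norm over $f\in\mathcal H(N)$.

\begin{lemma}\label{lem:twisted}
Let $N^4\le X\le N^A$. Let $u$ be squarefree and coprime to $N$, with all prime factors less than $X$ and with $\log u\le(\log X)^2$. Then $\|\Delta_f(u)\|\ll N^{1/4+\eps}$, uniformly in $u$.
\end{lemma}

\begin{proof}
Let $\epsilon_f$ be the root number of $f$. The form $f\otimes\chi_p$ has level $Np^2$ and root number $\epsilon_f\chi_p(-N)$. Hence
\[
 L\left(\tfrac12,f\otimes\chi_p\right)=\big(1+\epsilon_f\chi_p(-N)\big)\sum_{n\ge1}\frac{\lambda_f(n)\chi_p(n)}{\sqrt n}\,U_2\Big(\frac n{p\sqrt N}\Big),
\]
where
\[
 U_2(t)=\frac1{2\pi i}\int_{(\eps)}\frac{\Gamma(k/2+s)}{\Gamma(k/2)}(2\pi t)^{-s}\frac{\mathrm ds}s.
\]
This is an incomplete gamma function, so it is bounded, decreasing and of exponential decay. We may therefore restrict to $n\le XN^{1/2+\eps}$ with a negligible error. It remains to treat, for $\kappa\in\{1,-N\}$, the sum
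\begin{equation}\label{eq:sum}
 \sum_{n\le XN^{1/2+\eps}}\frac{\lambda_f(n)}{\sqrt n}\,\Av_p\,\chi_p(\kappa un)\,U_2\Big(\frac n{p\sqrt N}\Big).
\end{equation}
Write $n=n_1n_2$, where $n_1$ is squarefree, $n_2$ is squarefull and $(n_1,n_2)=1$. In our range $\sum_{n_2}\tau(n_2)n_2^{-1/2}\ll N^\eps$. Since $|\mathcal H(N)|\ll N$, an error $O(N^{-1/4+\eps})$ for each $f$ is acceptable. We divide the terms into three classes.

\emph{Terms with $n_1>\sqrt N$.} Fix $n_2$, insert the integral for $U_2$, and restrict to $H<n_1\le2H$, where $\sqrt N\le H\le XN^{1/2+\eps}$. Apart from a factor $O(N^\eps\tau(n_2)n_2^{-1/2})$ and the integration over $s$, we have the sum
\[
 \sum_{n_1}\frac{\lambda_f(n_1)}{n_1^{1/2+s}}\,t(n_1),\qquad t(n_1)=\Av_p\,\chi_p(\kappa un_2)(p/X)^s\chi_p(n_1).
\]
Neither $t(n_1)$ nor the range of $n_1$ depends on $f$. This is where it matters that all the forms have the same level. Lemma \ref{lem:LS} gives $\sum_{n_1}|t(n_1)|^2\ll N^\eps(1+H/X)$. By \eqref{eq:spectral}, the square of the norm of our sum is
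\[
 \ll N^\eps\Big(1+\frac NH\Big)\Big(1+\frac HX\Big)\ll N^{1/2+\eps}.
\]
By the triangle inequality in $n_2$, $H$ and $s$, this class has norm $O(N^{1/4+\eps})$.

\emph{Terms with $n_1\le\sqrt N$ and $\kappa un$ not a square.} Here $p\mapsto(\frac{\kappa un}p)$ is a nonprincipal character modulo $4|\kappa|un$. By \eqref{eq:primes} and partial summation, the average over $p$ is $O(X^{-1/8+\eps})$. The class contributes $O(N^{1/4}X^{-1/8+\eps})=O(N^{-1/4+\eps})$ for each $f$.

\emph{Terms with $n_1\le\sqrt N$ and $\kappa un$ a square.} Now $\kappa=1$ and $n=ut^2$ with $t<X$, so $\chi_p(un)=1$. Also $n_1\mid u$. Thus the condition $n_1\le\sqrt N$ is automatic if $u\le\sqrt N$. If $u>\sqrt N$, removing it costs $O(N^\eps u^{-1/2+\eps})=O(N^{-1/4+\eps})$. We may also remove the upper limit on $n$. By the Hecke relations,
\[
 \sum_{t\ge1}\frac{\lambda_f(ut^2)}{t^{1+2s}}=\frac{L(1+2s,\sym^2f)}{\zeta^{(N)}(2+4s)}\prod_{q\mid u}\frac{\lambda_f(q)}{1+q^{-1-2s}}.
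\]
Insert the integral for $U_2$ and move it to $\Re s=-1/4+\eps$. The pole at $s=0$ gives $D_fG_f(u)$. By Lemma \ref{lem:sym}, the remaining integral is
\[
 \ll u^{-1/4+\eps}(X\sqrt N)^{-1/4+\eps}N^{1/2+\eps}\ll N^{-1/4}.
\]
Adding the three classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Part (1) follows from Lemma \ref{lem:twisted} with $u=1$ and Chebyshev's inequality.

For part (2), fix $0<\theta<1/4$. Use the resonator of \S\ref{sec:CM} with $M=N^\theta$, $\sigma=1$ and $Z=\infty$. Take $x(q)=\lambda_f(q)$ and $G(q)=G_f(q)$ for $q\nmid N$, and $x(q)=G(q)=0$ for $q\mid N$. The objects $\mathcal P$, $\mathcal B$ and $r_0$ do not depend on $f$. We mark the others with a subscript $f$.

We first check \eqref{eq:x}. The primes dividing $N$ contribute at most $\omega(N)/y\ll1/\log_2N$ to the first sum in \eqref{eq:PIT}. At the other primes $\lambda_f(q)^2=1+\lambda_f(q^2)$. By \eqref{eq:trace},
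\[
 \frac1{|\mathcal H(N)|}\sum_f\Big|\sum_{q\in\mathcal P,\ q\nmid N}\frac{\lambda_f(q^2)}{j(q)q}\Big|^2
 \ll\sum_{q>y}\frac1{q^2}+N^{-1/5}\ll\frac1y.
\]
So the inner sum is at most $1/\log_2N$ in absolute value, except for a proportion $O(\log_2N/\log N)$ of the forms. For the remaining forms, \eqref{eq:x} holds uniformly.

Put $R_f(p)=\sum_{b\in\mathcal B}r_f(b)\chi_p(b)$. Expanding the square gives
\[
 \Big|\Av_p\,R_f(p)^2L\left(\tfrac12,f\otimes\chi_p\right)-D_fC_f(1)\Big|\le\mathcal E_f:=\sum_{\substack{b,b'\in\mathcal B\\(bb',N)=1}}r_0(b)r_0(b')\,|\Delta_f(\langle bb'\rangle)|.
\]
Lemmas \ref{lem:res}(1) and \ref{lem:twisted} give $\|\mathcal E_f\|\ll N^{\theta+1/4+\eps}$. Hence $\mathcal E_f\le1$ for all but $O(N^{2\theta+1/2+\eps})=o(|\mathcal H(N)|)$ forms. By \eqref{eq:primes} we also have
\[
 \Av_p\,R_f(p)^2\le B_f+O(N^\theta X^{-1/8+\eps})\le2B_f.
\]
For each form outside the two exceptional sets, Lemma \ref{lem:res} gives $C_f(1)=(1+o(1))P_f$, and $P_f$ is positive. Since $D_f\gg1/\log N$, we conclude that
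\[
 \max_{X<p\le2X}L\left(\tfrac12,f\otimes\chi_p\right)\ge\frac{D_fC_f(1)-1}{2B_f}\ge\exp\big((2\sqrt{\rho\theta}+o(1))V(N)\big).
\]
Taking $\rho$ close to $1$ and $\theta$ close to $1/4$ finishes the proof.
\end{proof}

\end{document}
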